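# The stochastic gradient process without convexity: sharp learning-rate conditions and exact rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latz proved that the stochastic gradient process with decreasing learning rate converges weakly to the minimiser when every potential is strongly convex. He left open the rate and the non-convex case. For bounded trajectories, we replace convexity by a generic condition. We find the necessary and sufficient condition on the learning rate for convergence in probability to the set of local minimisers. For monotone learning rates we also find the sharp threshold for almost sure convergence and the exact order of the error. The same method shows that non-convex discrete SGD converges in probability to the set of local minimisers for every step sequence with $h_k\to0$ and $\sum h_k=\infty$.

## 1. Setting and previous results

Let $N\ge2$, $\Phi_1,\dots,\Phi_N\in C^2(\mathbb R^d)$ and $f=\frac1N\sum_i\Phi_i$. A *schedule* is a locally integrable function $\mu:[0,\infty)\to(0,\infty)$ with $\int_0^\infty\mu=\infty$. We call it *monotone* if it is non-decreasing and tends to infinity.

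Let $J$ be the Markov chain on $\{1,\dots,N\}$ that starts uniformly and jumps to each other state at rate $\mu(t)$. The *stochastic gradient process* [1] is
$$\dot X_t=-\nabla\Phi_{J_t}(X_t),\qquad X_0=x_0 .$$
Its learning rate is $\eta=1/((N-1)\mu)$.

**Continuous time.** Latz [1, Theorem 4] proved that $X_t$ converges weakly to the minimiser of $f$ if every $\Phi_i$ is strongly convex and $\mu$ is monotone and $C^1$. He notes that his result gives no rate. Jin, Latz, Liu and Schönlieb [2] extended it to general index processes, and [3] treats a variant with momentum. Both convergence theorems again require strong convexity. For constant fast switching with a globally attracting equilibrium, Monmarché and Strickler [4] expand the invariant measure.

**Discrete time.** Pemantle [5] and Brandière and Duflo [6] proved saddle avoidance for square-summable steps. Mertikopoulos, Hallak, Kavis and Cevher [7] proved convergence and saddle avoidance for $h_k\asymp k^{-p}$, $0<p\le1$. The recent paper [8] weakens the hypotheses on the noise.

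The pathwise ODE method applies to bounded noise when $\sum_k e^{-c/h_k}<\infty$ for all $c>0$ (Benaïm [9]). This excludes $h_k=1/\log k$ and anything slower. For slower or constant steps, the general non-convex results I know of concern occupation or invariant measures [10, 11], rather than convergence of the last iterate. Central limit theorems such as [12] assume regular steps and condition on convergence of the trajectory.

## 2. Results

Let $\mathcal M$ be the set of local minimisers of $f$. We use two hypotheses.

**(B)** Almost surely the trajectory exists for all time and is bounded.

**(S)** Every critical point $z\notin\mathcal M$ of $f$ satisfies both of the following.

- **(S1)** Some $\nabla\Phi_i(z)$ has a non-zero component in the negative eigenspace of $\nabla^2f(z)$.
- **(S2)** Either $z$ is an isolated critical point, or $|\nabla f|\ge c|f-f(z)|^\theta$ near $z$ for some $c>0$ and $\theta\in(0,1)$.

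Condition (S1) is an excitation condition as in [6]. Condition (S2) holds for all Morse functions and, by Łojasiewicz's inequality, for all analytic functions. Nothing is assumed at local minimisers.

For the converse statements we also need noise at the minimisers:

**(N)** There is an $i$ such that $\nabla^2f(z)\nabla\Phi_i(z)\ne0$ for all $z\in\mathcal M$.

Condition (B) holds if $\langle\nabla\Phi_i(x),x\rangle\ge0$ for all $i$ and all large $|x|$. In Latz's setting, therefore, (B) holds and (S) is vacuous. There (N) says only that the $\Phi_i$ have no common minimiser.

Conditions (S) and (N) are generic. For arbitrary $C^2$ potentials they hold for $\Phi_i+\langle b_i,\cdot\rangle$, for almost every $(b_1,\dots,b_N)$. Indeed, by Sard's theorem, for almost every value of $\sum_i b_i$ the critical points are non-degenerate, hence countable. Given that value, $b_1$ only has to avoid countably many proper affine subspaces.

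**Theorem 1 (convergence in probability).** *Assume (B) and (S). If*
$$\int_t^{t+c}\mu(u)\,du\to\infty\quad\text{as }t\to\infty,\ \text{for every }c>0,\tag{W}$$
*then $\operatorname{dist}(X_t,\mathcal M)\to0$ in probability. Under (N), condition (W) is also necessary.*

Every schedule tending to infinity satisfies (W). Conditioning on $J_0$ preserves convergence in probability, so Theorem 1 contains Latz's convergence result.

**Theorem 2 (almost sure convergence).** *Assume (B) and (S), and let $\mu$ be monotone. If $\mu(t)/\log t\to\infty$, then $\operatorname{dist}(X_t,\mathcal M)\to0$ almost surely. Otherwise, under (N), $\limsup_{t\to\infty}\operatorname{dist}(X_t,\mathcal M)>0$ almost surely.*

For the rate, let $z\in\mathcal M$ have positive definite Hessian $H$. Let $\lambda$ be its least eigenvalue and $\Pi$ the orthogonal projection onto $\ker(H-\lambda)$. Put
$$\gamma=\frac1{N\mu},\qquad \Sigma=\frac1N\sum_i\nabla\Phi_i(z)\nabla\Phi_i(z)^{\mathsf T},$$
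$$\sigma(t)^2=\int_0^te^{-2\lambda(t-u)}\gamma(u)\,du,\qquad V(t)=2\int_0^te^{-(t-u)H}\Sigma\, e^{-(t-u)H}\gamma(u)\,du .$$

**Theorem 3 (exact rate).** *Assume (B) and (S). Let $\mu$ be monotone, let the $\Phi_i$ be $C^3$ near $z$, and let $U$ be a sufficiently small open ball centred at $z$.*

*(a) If $\int_0^\infty e^{2\lambda u}\gamma(u)\,du=\infty$, then for every bounded Lipschitz $\varphi$,*
$$\mathbb E\Big[\varphi\Big(\frac{X_t-z}{\sigma(t)}\Big);X_t\in U\Big]-\mathbb P(X_t\in U)\int\varphi\,d\mathcal N\Big(0,\frac{V(t)}{\sigma(t)^2}\Big)\longrightarrow0 .$$

*(b) If the integral is finite, then almost surely on $\{X_t\to z\}$ the vector $e^{\lambda t}(X_t-z)$ has a finite limit. If $\Pi\Sigma\Pi\neq0$, this limit is almost surely non-zero.*

We have $\|V\|\le2\|\Sigma\|\sigma^2$ and $\Pi V\Pi=2\sigma^2\Pi\Sigma\Pi$. In case (b), $\sigma(t)\asymp e^{-\lambda t}$. So whenever $\Pi\Sigma\Pi\ne0$, **the error has exact order $\sigma(t)$ for every monotone schedule**. Part (a) holds even when almost no trajectory converges.

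For example, the test problem in [1, §5] has $H=1$, $\Sigma=19/6$ and $\gamma=2\eta/3$. Then $V(t)\sim19\eta(t)/9$ for $\eta(t)=1/(100t+1)$, and $V(t)\sim38\eta(t)/9$ for $\eta(t)=e^{-t}$. This explains both the exponential convergence and the larger variance observed there for the second schedule.

**Theorem 4 (discrete SGD).** *Let $x_{k+1}=x_k-h_k\nabla\Phi_{I_k}(x_k)$, with $I_k$ independent and uniform. Assume (S) and that $(x_k)$ is almost surely bounded. For every deterministic positive sequence with $h_k\to0$ and $\sum h_k=\infty$, we have $\operatorname{dist}(x_k,\mathcal M)\to0$ in probability.*

Local minimisers cannot be replaced by global ones. If $f$ is an asymmetric double well and $\Phi_{1,2}(x)=f(x)\pm\varepsilon x$ with $\varepsilon$ small, then a neighbourhood of the higher well is invariant. We treat finite sums only, so we do not cover the general index processes of [2] or the noise models of [7, 8].

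**Method.** We measure time by the sum of squared steps. While this sum is small, $f$ can hardly increase. We show that any sequence of small steps splits into blocks, each with a negligible sum of squares but long enough for a single step to eject the process from a saddle.

We borrow three ideas: comparing two trajectories near a saddle [13], correctors [14], and Łojasiewicz's length estimate with a forcing term [15].

## 3. Deterministic step sizes

Write $F_i=-\nabla\Phi_i$, $F=-\nabla f$ and $g_i=F_i-F$, so that $\sum_ig_i=0$. By (S1), $\mathcal M=\{\nabla f=0,\ \nabla^2f\succeq0\}$, which is closed.

Fix a closed ball $K$. Let $\mathcal M_K=\mathcal M\cap K$, and let $\Omega_K$ be the event that the trajectory never leaves $K$. By (B), it suffices to prove convergence on each $\Omega_K$. In Sections 3–5 we therefore multiply the $\Phi_i$ by a smooth compactly supported cutoff equal to $1$ near $K$. Their derivatives up to order two are then bounded and uniformly continuous. Constants $c,C>0$ never depend on the step sizes.

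Let $\Psi_i(x,h)$ be either the time-$h$ flow of $F_i$ or the Euler step $x+hF_i(x)$. In both cases, uniformly in $x$,
$$\Psi_i(x,h)=x+hF_i(x)+O(h^2),\qquad D_x\Psi_i(x,h)=\mathrm{Id}+hDF_i(x)+o(h).\tag{1}$$

A *run* is a finite or infinite sequence $x_{j+1}=\Psi_{I_j}(x_j,h_j)$. The steps are deterministic, with $0<h_j\le\bar h\le1/e$. The labels $I_j$ are independent, uniform, and independent of the starting point. Put $t_j=\sum_{l<j}h_l$.

In this section $o(1)$ denotes a quantity that tends to zero with $\bar h$, uniformly over runs and starting points.

### Descent and stability

**Lemma 5.** *If $v=\sum h_j^2\le1$, then*
$$\mathbb E\sum_jh_j|\nabla f(x_j)|^2\le C,\qquad \mathbb E\sup_{k\le l}\big(f(x_l)-f(x_k)\big)\le C\sqrt v .$$

*Proof.* By (1),
$$f(x_{j+1})-f(x_j)=-h_j|\nabla f(x_j)|^2+h_j\langle\nabla f(x_j),g_{I_j}(x_j)\rangle+O(h_j^2).$$
The middle terms are martingale differences of total variance at most $Cv$. Sum over $j$. Use boundedness of $f$ for the first claim and Doob's inequality for the second. ∎

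**Lemma 6.** *For each $\varepsilon>0$ there is $\delta>0$ with the following property. Suppose a sequence in $K$ satisfies $\operatorname{dist}(x_0,\mathcal M_K)<\delta$, and $|x_{j+1}-x_j|\le\delta$ and $f(x_j)\le f(x_0)+\delta$ for all $j$. Then it stays within $\varepsilon$ of $\mathcal M_K$.*

*Proof.* Fix $z\in\mathcal M_K$ and consider the compact set $L=\{y\in\mathcal M_K:f(y)=f(z)\}$. Each point of $L$ lies in an open ball on which $f\ge f(z)$. Any point of that ball with $f=f(z)$ is itself a local minimiser. Hence, for some $0<\varepsilon'\le\varepsilon$, we have $f>f(z)$ on the compact shell
$$\{x\in K:\varepsilon'/2\le\operatorname{dist}(x,L)\le\varepsilon'\}.$$

Take $\delta_z$ small. A sequence that starts within $2\delta_z$ of $z$ and satisfies the other two conditions with $\delta_z$ can neither enter this shell nor jump across it. Cover $\mathcal M_K$ by finitely many balls $B(z,\delta_z)$ and take the least $\delta_z$. ∎

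By sampling finely, Lemma 6 also applies to continuous paths.

### Blocks

Starting at an index $k_0$, let $m$ be the least index such that
$$t_m-t_{k+1}\ge\log^2h_k\quad\text{for some }k\in[k_0,m).$$
The steps $k_0,\dots,m-1$ form a *block*. The least such $k$ is its *kick*. The next block starts at $m$. A run with $\sum h_j=\infty$ has infinitely many blocks, and a finite run may end in an incomplete block. This decomposition is deterministic.

Put $b(s)=\min\{\bar h,\exp(-\sqrt{(s-2)_+})\}$. In a block ending at $m$, complete or not,
$$h_j\le b(t_m-t)\qquad\text{for }t\in[t_j,t_{j+1}].\tag{2}$$
For $j=m-1$ this says $h_j\le\bar h$. For $j\le m-2$, minimality gives $\log^2h_j>t_{m-1}-t_{j+1}\ge(t_m-t-2)_+$. Integrating (2) yields
$$\sum_{\text{block}}h_j^2\le\omega(\bar h):=\int_0^\infty b(s)\,ds=o(1).\tag{3}$$

The next two lemmas concern a complete block with kick $k$ and end $m$. Probabilities are conditional on $x_k$. Put
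$$\mathcal D=\sum_{k\le j<m}h_j|\nabla f(x_j)|^2,\qquad \mathcal E(z,\rho)=\{x_j\notin B(z,\rho)\text{ for some }k<j\le m\}.$$

**Lemma 7 (the kick ejects).** *Let $z\in K$ be a critical point satisfying (S1). There is $\rho>0$ such that $\mathbb P(\mathcal E(z,\rho))\ge1/N-o(1)$ whenever $x_k\in B(z,\rho)$.*

*Proof.* Let $H=\nabla^2f(z)$, and let $P$ be the orthogonal projection onto its negative eigenspace. Choose $\alpha>0$ with $H\preceq-\alpha$ on that space. Since $\sum_iF_i(z)=0$, (S1) gives labels $i,i'$ such that $w=F_i(z)-F_{i'}(z)$ has $Pw\ne0$.

Choose $\beta\in(0,1]$ so that the quadratic form
$$q(p)=|Pp|^2-\beta|p-Pp|^2$$
is positive at $w$. Since $H\succeq0$ on $\ker P$,
$$\langle\nabla q(p),-Hp\rangle\ge2\alpha|Pp|^2\ge\alpha q(p)+\alpha\beta|p|^2.\tag{4}$$

Start two trajectories at $x_k$, one with $I_k=i$ and one with $I_k=i'$, and give them the same later labels. Let $\Delta_j$ be their difference. Put
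$$A_l=DF_l(z)+H,\qquad W_j=\sum_{k<l<j}h_lA_{I_l}.$$
The matrices $A_l$ sum to zero. By Doob's inequality and (3), the event $\max_{k<j\le m}\|W_j\|\le\rho$ has probability $1-o(1)$.

Suppose that this event occurs, with $\rho\le1/2$, and that both trajectories stay in $B(z,\rho)$ up to index $m$. Let $\kappa$ be a modulus of continuity of the $DF_l$. By (1), for $k<j<m$,
$$\Delta_{j+1}=\Delta_j+h_j(-H+A_{I_j}+E_j)\Delta_j,\qquad\|E_j\|\le\kappa(\rho)+o(1).$$
The substitution $p_j=(\mathrm{Id}-W_j)\Delta_j$ cancels the term $A_{I_j}$:
$$p_{j+1}=p_j+h_j(-H+E_j')p_j,\qquad\|E_j'\|\le C(\kappa(\rho)+\rho)+o(1).$$

Fix $\rho$ small. For small $\bar h$, (4) gives $q(p_{j+1})\ge(1+\alpha h_j)q(p_j)$. Also $p_{k+1}=h_k(w+O(\rho+h_k))$, so $q(p_{k+1})\ge ch_k^2$. By the definition of the kick,
$$q(p_m)\ge ch_k^2\exp\big(\tfrac\alpha2\log^2h_k\big).$$
For small $\bar h$ this contradicts $|p_m|\le4\rho$.

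So, with probability $1-o(1)$, at least one of the two trajectories leaves the ball. The label $I_k$ is independent of the later labels and takes each of the values $i,i'$ with probability $1/N$. The claim follows. ∎

**Lemma 8 (leaving costs energy).** *Let $z\in K$ be a critical point satisfying (S2), and let $\rho>0$. There is $\delta>0$ such that $\mathbb P(\mathcal E(z,\rho),\ \mathcal D\le\delta)=o(1)$ whenever $x_k\in B(z,\delta)$.*

*Proof.* Shrink $\rho$ so that the relevant alternative of (S2) holds throughout $B(z,\rho)$. In the isolated case put $\theta=1/2$.

Define $u_k=0$ and $u_{j+1}=(1-h_j)u_j+h_jg_{I_j}(x_j)$. Then $|u_j|\le C$ and
$$\mathbb E|u_{j+1}|^2\le(1-h_j)\mathbb E|u_j|^2+Ch_j^2.$$
By induction, $\mathbb E|u_j|^2\le C\max_{k\le l\le j}h_l$.

Let $y$ interpolate the points $x_j-u_j$ linearly at the times $t_j$, and put $e=\dot y+\nabla f(y)$. On $(t_j,t_{j+1})$ we have $\dot y=F(x_j)+u_j+O(h_j)$. Since $b$ is non-increasing, (2) gives, on that interval,
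$$\mathbb E\big(|u_j|^2+|y(t)-x_j|^2+|e(t)|^2\big)\le Cb(t_m-t).$$

Let $Q(t)=\int_{t_k}^t|e|^2$. With integrals over $[t_k,t_m]$, each of
$$\int|e|,\qquad Q(t_m),\qquad\int Q^\theta,\qquad\Big|\mathcal D-\int|\nabla f(y)|^2\Big|,\qquad\max_j|u_j|\tag{5}$$
has expectation $o(1)$. For the first four, use Jensen's inequality and note that $\int_0^\infty\sqrt b$ and $\int_0^\infty(\int_s^\infty b)^\theta ds$ are $o(1)$ by dominated convergence. For the last, write $u_j=\sum_{k\le l<j}h_l(g_{I_l}(x_l)-u_l)$ and use Doob's inequality as well.

Fix a small $\delta\le\rho/8$. It remains to show that $\mathcal E(z,\rho)$ cannot occur when $\mathcal D$ and all the quantities (5) are at most $\delta$. Suppose it does. Then $y$ starts in $B(z,\delta)$ and reaches the sphere of radius $\rho/2$ about $z$. Stop $y$ at the first such time. We have $\int|\nabla f(y)|^2\le2\delta$.

*Isolated case.* On the shell $\rho/4\le|x-z|\le\rho/2$ we have $|\nabla f|\ge c$. The length of $y$ in this shell is at most $2\delta/c+\delta$. For small $\delta$ this is less than $\rho/4$, a contradiction.

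*Łojasiewicz case.* Put $G=f(y)-f(z)-Q/2$. Then
$$\dot G=-|\nabla f(y)|^2+\langle\nabla f(y),e\rangle-\tfrac12|e|^2\le-\tfrac12|\nabla f(y)|^2,$$
and the same identity shows $|G|\le C\delta$.

At times when $|\nabla f(y)|>Q^\theta$, we have $|G|^\theta\le C|\nabla f(y)|$. Hence $|\nabla f(y)|\le C|G|^{-\theta}(-\dot G)$ at almost every such time. Since $G$ is non-increasing, the length of $y$ is at most
$$C\int_{-C\delta}^{C\delta}|s|^{-\theta}ds+\int Q^\theta+\int|e|\le C\delta^{1-\theta}+2\delta .$$
For small $\delta$ this is again less than $\rho/4$. ∎

### The main estimate

**Proposition 9.** *For each $\varepsilon>0$ there are $n\in\mathbb N$ and $v_0>0$ with the following property. Consider a run with $\sum h_j^2\le v_0$ and at least $n$ complete blocks, the $n$-th ending at $m_n$. Then*
$$\mathbb P\big(\text{all }x_j\in K,\text{ and }\operatorname{dist}(x_j,\mathcal M_K)>\varepsilon\text{ for some }j\ge m_n\big)\le\varepsilon .$$

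*Proof.* Take $\delta$ from Lemma 6 and let $K'=\{x\in K:\operatorname{dist}(x,\mathcal M_K)\ge\delta\}$. We may take $\bar h=\sqrt{v_0}$.

Each $z\in K'$ has a neighbourhood on which $\mathbb E[\mathcal D\mid x_k]\ge c_z>0$ for all small $\bar h$. If $z$ is critical, this follows from Lemmas 7 and 8. Otherwise it follows from $|x_j-x_k|\le C(t_j-t_k)$ and $t_m-t_k\ge1$. By compactness, for all small $\bar h$, every complete block satisfies
$$\mathbb E\mathcal D\ge c\,\mathbb P(x_k\in K').$$

Let $k_1,\dots,k_n$ be the first $n$ kicks. Lemma 5 gives $\sum_l\mathbb P(x_{k_l}\in K')\le C/c$. If $n\ge2C/(c\varepsilon)$, some deterministic $k_l$ therefore has $\mathbb P(x_{k_l}\in K')\le\varepsilon/2$.

For small $v_0$, all increments of the run are at most $\delta$. By Lemma 5, the probability that $f$ ever rises by more than $\delta$ is also at most $\varepsilon/2$. Apply Lemma 6 from index $k_l$ onwards. ∎

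We use the proposition in two ways.

**(P1)** If $\sum h_j=\infty$ and $\sum h_j^2<\infty$, it applies to a tail of the run for every $\varepsilon$. Hence $\operatorname{dist}(x_j,\mathcal M_K)\to0$ almost surely on $\Omega_K$.

**(P2)** Suppose a finite run has $v_0/4\le\sum h_j^2\le v_0$ and $n\,\omega(\max_jh_j)<v_0/4$. By (3) it has at least $n$ complete blocks. So the proposition applies to its last point.

## 4. Convergence in probability

**Proof of Theorem 4.** If $\sum h_j^2<\infty$, use (P1). Otherwise fix $\varepsilon$. For large $m$ choose $k$ with $\sum_{k\le j<m}h_j^2\in[v_0/4,v_0]$. Then $k\to\infty$ as $m\to\infty$, so (P2) applies for all large $m$. It gives
$$\mathbb P(\Omega_K,\ \operatorname{dist}(x_m,\mathcal M_K)>\varepsilon)\le\varepsilon.$$
Since $\varepsilon$ and $K$ are arbitrary, the theorem follows. ∎

Put $r=N\mu$. We realise $J$ using a Poisson clock of intensity $r$, with rings $T_1<T_2<\cdots$, and independent uniform labels $I_k$. Set $T_0=0$ and $J=I_k$ on $[T_k,T_{k+1})$. Given the clock, the values of $X$ at successive rings follow the recursion of Section 3.

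Let $R_u$ be the time from $u$ to the next ring, and put
$$a(u)=\mathbb ER_u=\int_u^\infty e^{-\int_u^{u'}r}\,du'.$$

**Proof of sufficiency in Theorem 1.** If $\int_u^{u+c}r\ge1$ for all $u\ge t$, then $a(t)\le c\sum_{j\ge0}e^{-j}\le 2c$. So (W) implies that $a$ is bounded and tends to zero.

If $\int_0^\infty a<\infty$, then $\mathbb E\sum_k(T_{k+1}-T_k)^2=2\int_0^\infty a<\infty$. Condition on the clock and use (P1).

Suppose instead that $\int_0^\infty a=\infty$, and fix $\varepsilon$. For large $t$ choose $s$ with $\int_s^ta=v_0/4$. Then $s\to\infty$ and $\bar a:=\sup_{u\ge s}a(u)\to0$.

For $u<u'$,
$$R_u=\min(R_u,u'-u)+\mathbf 1_{\{R_u>u'-u\}}R_{u'},$$
and $R_{u'}$ is independent of the rings up to $u'$. Thus
$$\operatorname{Cov}(R_u,R_{u'})=\mathbb P(R_u>u'-u)\operatorname{Var}R_{u'}.$$
Also $R_u^2=2\int_u^\infty\mathbf 1_{\{R_u>u'-u\}}R_{u'}\,du'$, so $\mathbb ER_u^2\le2\bar a\,a(u)$ for $u\ge s$. Consequently
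$$\operatorname{Var}\int_s^tR_u\,du\le4\bar a^2\int_s^ta\to0,\qquad\mathbb E\int_s^tR_u^2\,du\to0 .$$

Let $\ell_0,\dots,\ell_p$ be the lengths of the pieces into which the rings cut $[s,t]$. Then
$$\sum_j\ell_j^3\le3\int_s^tR_u^2\,du,\qquad\sum_j\ell_j^2=2\int_s^tR_u\,du-2\ell_pR_t.\tag{6}$$
Hence $\max_j\ell_j\to0$ and $\sum_{j\ge1}\ell_j^2\to v_0/2$ in probability.

Condition on the clock and consider the run that starts at the first ring after $s$, with steps $\ell_1,\dots,\ell_p$. It ends at $X_t$ and satisfies (P2) with probability tending to one. Therefore
$$\limsup_{t\to\infty}\mathbb P(\Omega_K,\ \operatorname{dist}(X_t,\mathcal M_K)>\varepsilon)\le\varepsilon.\qquad∎$$

We record a consequence. Under (B), (S) and (W), if $t\ge s\to\infty$ and $\int_s^ta\to0$, then
$$\sup_{s\le u\le t}\operatorname{dist}(X_u,\mathcal M)\to0\quad\text{in probability}.\tag{7}$$
Indeed, (6) gives $\mathbb E\sum\ell_j^2\to0$, and $\operatorname{dist}(X_s,\mathcal M_K)\to0$ in probability on $\Omega_K$. Now apply Lemmas 5 and 6 conditionally on the clock.

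**Proof of necessity in Theorem 1.** Take $i$ from (N), and let $\Psi_i$ be the flow of $F_i$. Uniformly for $z\in\mathcal M_K$,
$$\nabla f(\Psi_i(z,c))=c\,\nabla^2f(z)F_i(z)+o(c)\qquad(c\downarrow0).$$
So for each sufficiently small $c>0$, the continuous function $\operatorname{dist}(x,\mathcal M)+\operatorname{dist}(\Psi_i(x,c),\mathcal M)$ has a positive lower bound $\varepsilon_c$ on $K$. Thus, on $\Omega_K$,
$$J\equiv i\text{ on }[t,t+c]\quad\Longrightarrow\quad\operatorname{dist}(X_t,\mathcal M)+\operatorname{dist}(X_{t+c},\mathcal M)\ge\varepsilon_c.\tag{8}$$

If (W) fails, there are $L<\infty$ and $s_n\to\infty$ such that $\int_{s_n}^{s_n+c}r\le L$ for all small $c$. At $t=s_n$, the event on the left of (8) has probability at least $e^{-L}/N$. Choose $K$ with $\mathbb P(\Omega_K^c)<e^{-L}/(2N)$, and then choose $c$. Now (8) rules out convergence in probability. ∎

## 5. Almost sure convergence

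From now on $\mu$ is monotone. Then $a\le\gamma=1/r$, and $a'=ra-1\le0$ almost everywhere.

Let $G_1,\dots,G_N$ be $C^1$ functions with $\sum_iG_i=0$. Compensating the jumps of $J$ and using $a'-ra=-1$ gives
$$d\big[a(t)G_{J_t}(X_t)\big]=\big[-G_{J_t}+a(t)DG_{J_t}F_{J_t}\big](X_t)\,dt+dM^G_t.\tag{9}$$
Here $M^G$ is a local martingale. Its jumps are $O(\gamma)$ while $X$ stays in a fixed compact set, and
$$d\langle M^G\rangle_t=ra^2\,\frac1N\sum_j\big(G_j-G_{J_t}\big)^{\otimes2}(X_t)\,dt,\qquad ra^2\le\gamma.\tag{10}$$

**Proof of Theorem 2.** Suppose $r(t)/\log t\to\infty$. We use Bernstein's inequality [16]: a martingale started at zero, with jumps at most $c$ and predictable variation at most $v$, satisfies
$$\mathbb P(\sup|M|\ge\varepsilon)\le2\exp\Big(-\frac{\varepsilon^2}{2(v+c\varepsilon)}\Big).$$

Apply it on $[n,n+1]$ to $M^G$, for the constant functions $G_j=\mathbf 1_{\{j=i\}}-1/N$. The resulting bound $2\exp(-\varepsilon^2r(n)/(2+2\varepsilon))$ is summable in $n$. By (9) and Borel–Cantelli, almost surely, for each $i$,
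$$\sup_{0\le u\le1}\Big|\int_t^{t+u}\big(\mathbf 1_{\{J_s=i\}}-\tfrac1N\big)ds\Big|\to0 .$$
The functions $\langle\nabla f,F_i\rangle(X_t)$ are bounded and Lipschitz in $t$. Integration by parts therefore gives, uniformly in $u\in[0,1]$,
$$f(X_{t+u})-f(X_t)=-\int_t^{t+u}|\nabla f(X_s)|^2ds+o(1)\qquad(t\to\infty).\tag{11}$$

The critical points in $K$ carry only countably many values of $f$. Each local minimum value is the minimum of $f$ over a ball with rational centre and radius. By (S2), every other critical point has a neighbourhood carrying just one critical value.

Work on $\Omega_K$, and suppose $f(X_t)$ does not converge. Choose a non-critical value $\ell$ strictly between its lower and upper limits. On $K\cap\{f=\ell\}$, $|\nabla f|$ is bounded below. By (11), for large $t$, $f(X_t)=\ell$ implies $f(X_{t+1})<\ell$. Late excursions above $\ell$ thus last less than one time unit, and by (11) their heights tend to zero. This contradicts the choice of $\ell$.

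Hence $f(X_t)$ converges. By Section 4, $\operatorname{dist}(X_{s_n},\mathcal M_K)\to0$ almost surely on $\Omega_K$ along some sequence $s_n\to\infty$. Lemma 6, applied from a late time $s_n$, now gives $\operatorname{dist}(X_t,\mathcal M_K)\to0$.

Conversely, suppose $r(s_n)\le L\log s_n$ for some $L\ge1$ and $s_n\to\infty$. Take $i$ from (N) and a rational $c\in(0,1/L)$. Let $E_m$ be the event that the clock rings in $(2m-1,2m]$, that $J_{2m}=i$, and that the clock does not ring in $(2m,2m+c]$. These events are independent, and
$$\sum_{2m+1\le s_n}\mathbb P(E_m)\ge\sum_{2m+1\le s_n}\frac{1-e^{-r(0)}}N\,s_n^{-cL}\longrightarrow\infty .$$
Almost surely, for every such $c$, infinitely many $E_m$ occur. Apply (8) on each $\Omega_K$. ∎

## 6. Proof of Theorem 3

Take $z=0$ and $U=B(0,\rho)$, where $0$ is the only critical point in $\overline B(0,2\rho)$. For a large deterministic time $s$, put
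$$\tau=\inf\{u\ge s:X_u\notin U\},\qquad Y_u=X_u+a(u)g_{J_u}(X_u),\qquad M=M^g .$$
By (9), on $[s,\tau)$,
$$dY_u=(-HY_u+\zeta_u)\,du+dM_u,\qquad|\zeta_u|\le C(|Y_u|^2+\gamma(u)).\tag{12}$$

For small $\rho$ and large $s$, (10) and (12) show that the drift of $|Y|^2$ is at most $-\frac32\lambda|Y|^2+C\gamma$. Optional stopping shows that $m(u)=\mathbb E[|Y_u|^2;u<\tau]$ satisfies
$$m(u)\le e^{-\frac32\lambda(u-s)}m(s)+C\int_s^ue^{-\frac32\lambda(u-w)}\gamma(w)\,dw.\tag{13}$$
By Fubini's theorem, for $s\le t\le\infty$,
$$\mathbb E\int_s^{t\wedge\tau}e^{\lambda(u-s)}|\zeta_u|\,du\le Cm(s)+C\int_s^te^{\lambda(u-s)}\gamma(u)\,du.\tag{14}$$

### Part (a)

*The time window.* Define $s=s(t)$ by
$$e^{2\lambda s}=\int_0^te^{2\lambda u}\gamma(u)\,du,\qquad\text{that is,}\qquad\sigma(t)=e^{-\lambda(t-s)}.$$
Then $s\to\infty$. Since $\sigma(t)\to0$, we have $s<t$ for large $t$.

For $u\in[s,t]$, monotonicity gives $\gamma(u)e^{2\lambda(u-1)}\le e^{2\lambda s}$. Thus
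$$\gamma(u)\le\min\{\gamma(s),Ce^{-2\lambda(u-s)}\},\qquad\int_s^te^{2\lambda(u-s)}\gamma(u)\,du\le1.\tag{15}$$
By dominated convergence, $\int_s^te^{\lambda(u-s)}\gamma(u)\,du\to0$.

In particular (7) applies, so the path meets $\partial U$ during $[s,t]$ with probability tending to zero. The events $\{X_s\in U\}$, $\{X_t\in U\}$ and $\{\tau>t\}$ therefore agree up to probability $o(1)$. Theorem 1 gives $m(s)\to0$, and then (13) gives $\sup_{u\ge s}m(u)\to0$.

*Linearisation.* Put $L_u=e^{-(t-u)H}/\sigma(t)$, so that $\|L_u\|=e^{\lambda(u-s)}$. On $\{\tau>t\}$,
$$\frac{Y_t}{\sigma(t)}=L_sY_s+\int_s^tL_u\zeta_u\,du+\int_s^tL_u\,dM_u .$$
The first two terms tend to zero in probability, by $m(s)\to0$ and (14). Also $|X_t-Y_t|\le C\gamma(t)\le C\sigma(t)^2$.

Let $M^0$ be the martingale in (9) for the constants $G_i=g_i(0)$. By (10) and (15),
$$\mathbb E\Big|\int_s^{t\wedge\tau}L_u\,d(M-M^0)_u\Big|^2\le C\sup_{u\ge s}\mathbb E[|X_u|^2;u<\tau]\to0 .$$
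So on $\{\tau>t\}$, the difference between $X_t/\sigma(t)$ and $Z=\int_s^tL_u\,dM^0_u$ tends to zero in probability.

*Gaussian limit.* By (15), the jumps of the martingale defining $Z$ are at most $C\sqrt{\gamma(s)}$. Its predictable variation is
$$\int_s^tL_u\big(\Sigma+g_{J_u}(0)^{\otimes2}\big)L_u\,ra^2\,du.\tag{16}$$
Bounded functions of $J_u$ and $J_{u'}$ have covariance $O(e^{-\int_u^{u'}r})$. With (15), this shows that each entry of (16) has variance at most $Ca(s)\to0$.

The mean of (16) is $2\int_s^tL_u\Sigma L_u\,ra^2\,du$. We have
$$0\le\gamma-ra^2=\gamma\big(1-(ra)^2\big)\le-2\gamma a'.$$
Therefore
$$\int_s^t\|L_u\|^2(\gamma-ra^2)\,du\le Ca(s)\to0,\qquad\int_0^s\|L_u\|^2\gamma\,du=\sigma(s)^2\to0 .$$
Hence (16) differs from the bounded matrix $V(t)/\sigma(t)^2$ by a term tending to zero in probability.

We apply the martingale central limit theorem [17, Chapter VIII]. It states that if the jumps tend to zero uniformly and the terminal predictable variation converges in probability to a deterministic matrix, then the terminal value converges in law to the centred Gaussian with that covariance.

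The theorem applies along any sequence on which $V(t)/\sigma(t)^2$ converges. It also applies conditionally on $J_s=i$, an event of probability $1/N$. Given $J_s$, the vector $Z$ is independent of $\{X_s\in U\}$. This proves (a).

### Part (b)

*Existence of the limit.* Now $\gamma(u)\le Ce^{-2\lambda u}$. For each large integer $s$, (10) and (14) show that
$$S_t=\int_s^{t\wedge\tau}e^{\lambda u}(\zeta_u\,du+dM_u)$$
converges almost surely. On $\{X_t\to0\}$ we have $\tau=\infty$ for some such $s$, and then
$$e^{\lambda t}Y_t=e^{-(H-\lambda)(t-s)}e^{\lambda s}Y_s+\int_s^te^{-(H-\lambda)(t-u)}\,dS_u .$$
The component in $\ker(H-\lambda)$ converges. The other components tend to zero by Kronecker's lemma. Since $e^{\lambda t}|X_t-Y_t|\to0$, the limit exists.

*The limit is non-zero.* Suppose $\Pi\Sigma\Pi\ne0$. Choose $i,i'$ such that $w=F_i(0)-F_{i'}(0)$ has $\Pi w\ne0$, and put $A_j=DF_j(0)+H$.

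The martingale $\int e^{\lambda u}dM^A_u$ is bounded in $L^2$. By (9) and integration by parts, almost surely
$$W_t:=\int_t^\infty A_{J_u}\,du=O(e^{-\lambda t}).$$
Also $h_k=T_{k+1}-T_k\to0$ almost surely, because $\int_0^\infty a<\infty$.

Suppose the limit vanishes with positive probability. Then for some constant $L$, the event
$$\mathcal Z=\{e^{\lambda t}X_t\to0,\ \ \sup\nolimits_te^{\lambda t}|X_t|\le L\}$$
has positive probability. Let $\Theta_k$ be the measure-preserving map that exchanges the values $i$ and $i'$ of the label $I_k$. Approximating $\mathcal Z$ by events depending on the clock and finitely many labels gives
$$\mathbb P\big(\mathcal Z\cap\Theta_k^{-1}\mathcal Z\cap\{I_k=i\}\big)\to\mathbb P(\mathcal Z)/N>0 .$$
So there is an outcome that lies in infinitely many of these events and has the two almost sure properties above. Fix it.

For such a $k$, put $\Delta=X-X\circ\Theta_k$ and $p_t=e^{\lambda t}(\mathrm{Id}+W_t)\Delta_t$. Both trajectories belong to $\mathcal Z$, so $p_t\to0$.

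As $k\to\infty$, $\Delta_{T_{k+1}}=h_k(w+o(1))$. Hence $|\Pi p_{T_{k+1}}|\ge c|p_{T_{k+1}}|>0$ for large $k$. For $t\ge T_{k+1}$, with constants independent of $k$,
$$\dot\Delta=\big(-H+A_{J_t}+O(e^{-\lambda t})\big)\Delta,\qquad\text{so}\qquad\dot p=-(H-\lambda)p+O(e^{-\lambda t}|p|).$$
Since $H\succeq\lambda$, Gronwall's inequality gives $|p_t|\le2|p_{T_{k+1}}|$ for large $k$. It follows that
$$|\Pi p_t-\Pi p_{T_{k+1}}|\le Ce^{-\lambda T_{k+1}}|p_{T_{k+1}}| .$$
For large $k$ this contradicts $p_t\to0$. ∎
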